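# Wiretap Channel II with a Choice of Taps: Adaptive Wiretapping Makes the Secrecy Capacity Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-user wiretap channel II with a discrete memoryless main channel is studied. The wiretapper probes a fixed fraction of the codeword positions and applies one of finitely many memoryless taps to each. She chooses every position and tap in the light of what she has already seen. It is shown that, for every positive rational tapped fraction, no algorithm can approximate the secrecy capacity from the transition matrices to within one bit, or to within any other constant. The model therefore has no computable capacity formula, and its capacity can lie arbitrarily far below the capacity against the best memoryless random wiretapper. The result holds for weak, strong, and semantic secrecy. It needs both the noisy main channel and the choice of taps, since a single-letter formula holds when either is absent. The proof constructs channels on which every nearly optimal code contains a system of permutations, and applies the undecidability of subgroup tests.

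## I. Introduction

Ozarow and Wyner [1] introduced the wiretap channel II to describe an adversary who decides for herself which symbols to read. For a noiseless main channel, this freedom gains her nothing: the secrecy capacity is that of Wyner's channel [2] with random erasures. Nafea and Yener added a noisy main channel [3], and Goldfeld, Cuff, and Permuter showed that the equivalence survives [4]. It survives again when the unread symbols are observed through noise [5]. In each case, the capacity is an instance of the Csiszár–Körner formula [6].

In [7], Nafea and Yener extended these models to two transmitters and gave the wiretapper a second kind of choice. In their first attack model, she selects which of two signals to tap at each chosen position. They derived achievable regions and proposed further study of more capable wiretappers. A choice among taps makes the model an arbitrarily varying wiretap channel, which has been studied through multi-letter formulas [8], [9] and under type constraints [10]. In all of this work, the wiretapper makes her choices before she observes any symbol. Cryptographic treatments of the same threat, the partial exposure of a stored string, also let her read one position and then decide on the next [11], [12].

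The question behind this line of work is how capable the wiretapper can become while the secrecy capacity can still be characterized. We show that a limit is reached with a single transmitter. If the wiretapper chooses positions and taps adaptively, no algorithm can estimate the capacity to within a constant number of bits.

Uncomputability is known for channels with memory [13], and undecidability is known for network coding and entropy regions [14]–[16]. Recent results cover quantum channels [17] and Gaussian networks [18], and [18] also reports results for relay and interference channels. We do not use these results. Our model is classical and memoryless, with one transmitter, one receiver, and one wiretapper.

The proof reduces from subgroup tests. Their undecidability was proved by Bowen, Chapman, Lubotzky, and Vidick [19], [20], building on [21]. We design taps that let the wiretapper bet on her next observation. The transmitter's best defense is to make one part of the codeword predictable, as fast as possible, from random samples of another part. The main technical step, Lemma 3, shows that the two parts must then be close to signed permutations of each other.

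Several tools are borrowed. Lemma 3 uses conditioning on random coordinates to reduce correlations [22], [23]. Our encoding of group relations by triangles of variables is in the spirit of [15]. Secrecy follows from a doubly-exponential covering bound as in [4], [5], [7], applied to each possible record of the wiretapper in the manner of [11].

Section II defines the model and Section III states the results. Sections IV and V contain the proofs, and Section VI concludes. Lemma 3 is proved in the Appendix.

## II. Channel Model

Logarithms are to base 2, $h$ is the binary entropy function, $d_H$ is the Hamming distance, and $[1:n]=\{1,\dots,n\}$. Bold letters denote arrays over all $n$ positions. A *signed permutation* permutes the entries of a vector and changes some of their signs. We put

$$
\iota(z)=1-h\Big(\frac{1-z}{2}\Big)=\sum_{k\ge1}a_kz^{2k},\qquad a_k=\frac{1}{2k(2k-1)\ln2},\qquad \kappa=\iota(1/2). \tag{1}
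$$

The coefficients $a_k$ sum to one.

A channel consists of a discrete memoryless main channel $p_{Y|X}$ and a finite set $\mathcal T$ of *taps* $V_t(z|x)$, all on finite alphabets. Fix $0<\alpha\le1$ and let $\mu=\lfloor\alpha n\rfloor$. A stochastic encoder maps a uniform message $M\in[1:2^{nR}]$ to $\mathbf X$, and the receiver estimates $M$ from $\mathbf Y$.

The wiretapper knows the code and makes $\mu$ probes. At probe $k$, she chooses a position $i_k$ not probed before and a tap $t_k$, as functions of her earlier observations. She then observes $Z_k\sim V_{t_k}(\cdot|X_{i_k})$. Her record of positions, taps, and outputs is denoted by $\mathbf Z$.

A rate $R$ is achievable if both the error probability and the maximum of $I(M;\mathbf Z)$ over her strategies tend to zero. The secrecy capacity $C(\alpha)$ is the supremum of achievable rates. A randomized strategy, whose randomness we include in $\mathbf Z$, leaks no more than the best deterministic one.

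## III. Main Results

**Theorem 1.** *Fix a rational $\alpha\in(0,1]$ and a constant $c_0>0$. There is no algorithm which, given a channel with rational transition probabilities, outputs a rational number within $c_0$ bits of $C(\alpha)$.*

**Remark 1.** Our converse uses only average error and weak secrecy, $I(M;\mathbf Z)=o(n)$. Our codes have vanishing maximal error and exponentially small leakage for every message distribution. Theorem 1 thus holds for all these criteria.

Let $Z_t$ be the output of tap $t$. With maxima over $p_{UX}$ and the minimum over distributions $\nu$ on $\mathcal T$, define

$$
\underline R=\max\Big[I(U;Y)-\alpha\max_tI(U;Z_t)\Big],\qquad
\overline R=\min_\nu\max\Big[I(U;Y)-\alpha\sum_t\nu(t)I(U;Z_t)\Big].
$$

The first is the usual random coding rate, compare [10]. The second is the smallest secrecy capacity against a wiretapper whose choices are independent and identically distributed (i.i.d.) across positions.

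**Theorem 2.** *For every channel, $\underline R\le C(\alpha)\le\overline R$. The bounds coincide if there is only one tap, or if $Y=X$.*

**Corollary 1.** *For each rational $\alpha\in(0,1]$, both $\overline R-C(\alpha)$ and $C(\alpha)-\underline R$ are unbounded over channels. More generally, consider any expression built from mutual informations by sums, differences, maxima, and minima, with computable bounds on the number of letters and on the auxiliary alphabets. No such expression stays within a constant of $C(\alpha)$.*

Such expressions can be evaluated to any accuracy by a finite search, so the corollary follows from Theorems 1 and 2.

**Remark 2.** The wiretapper may visit positions in any order, as in [11], [12]. The taps that we construct are noisy, and the alphabets depend on the instance. Theorem 1 makes no claim about a wiretapper restricted to time order, or about the particular non-adaptive models of [7].

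## IV. Proof for Theorem 1

A *subgroup test* consists of a finite set of generators, a finite subset $\mathcal W$ of the free group on them, and a rational function $\varrho:\{0,1\}^{\mathcal W}\to[0,1]$, that is, a table of rational values. Let $\pi$ be an action of the free group on a nonempty finite set. Define

$$
\operatorname{rej}(\pi)=\mathbb E_y\,\varrho\big((\mathbb 1\{\pi_w(y)=y\})_{w\in\mathcal W}\big),\qquad r=\inf_\pi\operatorname{rej}(\pi),
$$

where $y$ is a uniform point of the set. The number $1-r$ is called the sofic value. We use the following result of [19], [20].

**Fact.** *No algorithm, given a subgroup test and a rational $\epsilon>0$, approximates $r$ to within $\epsilon$.*

Call generators and their inverses *letters*. By enlarging $\mathcal W$, we may assume that it contains the identity $e$ and all letters, and that it is closed under deleting the first letter of a reduced word.

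### A. The Channel

*Headers.* A *gadget* is a triple $(g,w,k)$, where $g$ is a letter or $e$, both $w$ and $gw$ lie in $\mathcal W$, and $k\in\{1,2,3\}$. Let $d$ be the number of gadgets. Each gadget has four *ports* $x^0,x^1,x^2,x^3$, of which $x^0$ is its *source*. It also has four *links*, each with a name:

| Link (tail, head) | $(x^0,x^1)$ | $(x^0,x^2)$ | $(x^1,x^3)$ | $(x^0,x^3)$ |
|---|---|---|---|---|
| Name | $\mathsf A_w$ | $\mathsf A_e$ | $\mathsf B_g$ | $\mathsf C_{gw}$ |

A *header* $x$ assigns a vector in $\{\pm1\}^m$ to every port, so there are $2^{4dm}$ headers. Over $n$ positions, each port has $N=mn$ entries. We write $\mathbf x^0$ for all $dN$ source entries.

*Checks.* A *check* is a pair $(u,v)$ of $\{\pm1\}^m$-valued functions of the header. There are two kinds.

- In a *copy check*, $v$ is the source of a gadget and $u$ is one of its other ports.
- A *majority check* is formed from three links with the same name in three different gadgets. Here $u$ is the entrywise majority of the heads and $v$ is that of the tails.

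List all checks as $(u_l,v_l)$, $l\in[1:L]$, with the copy checks first.

*Score.* Let $\tilde\varrho$ be the multilinear extension of $\varrho$, and let $\rho_{\max}\ge1$ be a rational bound for $|\tilde\varrho|$ on $\{\pm1\}^{\mathcal W}$. With entrywise products, put

$$
f_w=\prod_{k=1}^2x^1_{(e,w,k)}\,x^2_{(e,w,k)},\qquad
\rho(x)=\frac1m\sum_{c=1}^m\tilde\varrho\big((f_{w,c})_{w\in\mathcal W}\big). \tag{2}
$$

*Parameters.* The channel depends on positive rationals $s_1,\dots,s_L,\eta_0,\dots,\eta_L$ and on $m$. They are *admissible* if

$$
\sum_{l=1}^Ls_l\le\frac\alpha4,\qquad
54\,m^{-1/4}\sum_{l=1}^L\eta_l+\eta_0\big(2+8\rho_{\max}\sqrt{|\mathcal W|}\big)m^{-1/2}\le1. \tag{3}
$$

*Main channel.* The input is $X=(x,b)$, with a *payload* $b\in\{0,1\}^K$. At each use, the channel draws a uniformly random map $\Gamma$ from headers to $\{0,1\}^K$. The receiver observes the sources of $x$, the map $\Gamma$, and $b\oplus\Gamma(x)$.

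*Taps.* There is a null tap, and there are taps $t=(l,\theta,q)$ with $l\in[1:L]$ and $\theta\in\{1/2,1\}$. Tap $(l,\theta,q)$ has three outputs, which are independent given the input.

1. The output $A$ shows each entry of $v_l(x)$ independently with probability $\theta\eta_l/m$ and erases the others.
2. The output $G$ has entries $\xi_c\,u_{l,c}(x)$. The $\xi_c$ are independent and equal $1,-1,0$ with probabilities $3\theta/4$, $\theta/4$, $1-\theta$.
3. The payload is shown with probability $\ell_t(x)/K$ and erased otherwise.

The null tap has only the third output.

The *bet* $q$ is any conditional distribution $q(G|A)$ whose values are positive multiples of $1/(2\cdot3^m)$. For every conditional distribution $p$ of $G$ given $A$, some bet satisfies $q\ge p/2$. Put

$$
D_t(x)=\mathbb E\Big[\log\frac{V_t(G|x)}{q(G|A)}\,\Big|\,x\Big].
$$

Compute integers $\ell_t(x)$ such that

$$
0\le\ell_t(x)-\big[\ell_0+\eta_0\rho(x)-D_t(x)-\theta\eta_l(1-\kappa s_l)\big]\le2. \tag{4}
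$$

For the null tap, the last two terms in the bracket are omitted. The positive integer $\ell_0$ is chosen so that all $\ell_t(x)\ge1$. Finally, let $\ell_{\max}=\max_{t,x}\ell_t(x)$ and $K=8dm\,\ell_{\max}$.

This rational channel can be computed from the test and the parameters. We shall compare its capacity with

$$
C^*=K+dm-\alpha\ell_0-\frac\kappa2\sum_{l=1}^L\eta_ls_l^2. \tag{5}
$$

### B. Useful Lemmas

The first lemma holds for every channel in Section II. A *reference rule* $Q$ assigns a distribution on outputs to each past record and each choice of the next position and tap. For a full record $\mathbf z$, let $Q(\mathbf z)$ be the product of these probabilities. Let $V(\mathbf z|\mathbf X)$ be the corresponding product of tap probabilities.

**Lemma 1.** *Let $\mathbf X\sim p_n$. Suppose that, for some reference rules and some $E,c>0$, every strategy satisfies*

$$
\mathbb P\big[V(\mathbf Z|\mathbf X)>2^{nE}Q(\mathbf Z)\big]\le2^{-cn}
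$$

*for large $n$. Draw $2^{n(E+\epsilon)}$ independent codewords from $p_n$ for each of $2^{nR}$ messages, and let the encoder choose uniformly among them. With probability tending to one, the leakage is exponentially small for all strategies and all message distributions.*

**Proof:** Fix a message and a record $\mathbf z$. Let $S(\mathbf z)$ be the average, over the codewords of this message, of

$$
V(\mathbf z|\mathbf X)\,\mathbb 1\{V(\mathbf z|\mathbf X)\le2^{nE}Q(\mathbf z)\}.
$$

Let $\bar S(\mathbf z)$ be its mean and let $\epsilon'=2^{-n\epsilon/4}$. The Chernoff bound gives

$$
\mathbb P\big[S<\bar S-\epsilon'(\bar S+Q)\big]\le\exp\big(-\epsilon'^2\,2^{n\epsilon}/2\big).
$$

There are $2^{O(n\log n)}$ pairs of messages and records, so with probability tending to one none of these events occurs.

Now fix a deterministic strategy. Both $V(\cdot|\mathbf X)$ and $Q$ sum to one over the records consistent with it. Given any message, the law of $\mathbf Z$ is pointwise at least $S$. Its total variation distance from $\mathbb E\,V(\cdot|\mathbf X)$ is therefore at most $2^{-cn}+2\epsilon'$. Continuity of entropy on an alphabet of size $2^{O(n)}$ completes the proof. ∎

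The next lemma removes the message and the payload from the converse.

**Lemma 2.** *Consider any code for the channel of Section IV-A, and any strategy whose choices ignore the payload outputs. Let $\mathbf O$ be the record without those outputs. Then*

$$
I(M;\mathbf Y)-I(M;\mathbf Z)\le H(\mathbf x^0)+(K+2)n-I(\mathbf x;\mathbf O)-\mathbb E\sum_k\ell_{t_k}(x_{i_k}). \tag{6}
$$

**Proof:** Let $p$ be any single-letter input distribution. For fixed $(x,b)$, consider the probability, given $\Gamma$, that the last output of the main channel takes the value $b\oplus\Gamma(x)$. Its mean over $\Gamma$ is at most $p(x,b)+2^{-K}$. Two applications of Jensen's inequality give

$$
\begin{aligned}
I(X;Y)&\ge-\mathbb E\log\big(p(x)\sqrt{p(b|x)}+2^{-K}\big)\\
&\ge H(x)+\tfrac12H(b|x)-\log\big(1+2^{4dm-K/2}\big).
\end{aligned}
$$

Let $Z^\circ$ show $x$, and show $b$ with probability $1/2$. We have proved that $I(X;Y)\ge I(X;Z^\circ)-1$ for every $p$. The Csiszár sum identity [6], with $T_i=(M,Y^{i-1},Z^{\circ\,n}_{i+1})$, yields

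$$
I(\mathbf X;\mathbf Y|M)-I(\mathbf X;\mathbf Z^\circ|M)=\sum_i\big[I(X_i;Y_i|T_i)-I(X_i;Z_i^\circ|T_i)\big]\ge-n.
$$

Since $\ell_{\max}/K\le1/2$, the record $\mathbf Z$ can be simulated from $\mathbf Z^\circ$. Hence

$$
I(M;\mathbf Y)-I(M;\mathbf Z)\le I(\mathbf X;\mathbf Y)-I(\mathbf X;\mathbf Z)+n. \tag{7}
$$

Put $D=Kn-H(\mathbf b|\mathbf x)$. Given the maps $\Gamma$, the masked payloads have entropy at most $\min\{Kn,H(\mathbf X)\}$. Thus

$$
I(\mathbf X;\mathbf Y)\le H(\mathbf x^0)+Kn-(D-4dmn)^+. \tag{8}
$$

Let $\mathcal E$ be the set of positions whose payload is shown. Given $\mathbf x$, the pair $(\mathbf O,\mathcal E)$ is independent of $\mathbf b$, and each position lies in $\mathcal E$ with probability at most $1/(8dm)$. For each value of $\mathbf x$, the entropy of $\mathbf b_{\mathcal E}$ is at least the sum over $i\in\mathcal E$ of the entropies of $b_i$ given $b^{i-1}$. Therefore

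$$
I(\mathbf X;\mathbf Z)\ge I(\mathbf x;\mathbf O)+H(\mathbf b_{\mathcal E}|\mathbf x,\mathbf O,\mathcal E)\ge I(\mathbf x;\mathbf O)+K\,\mathbb E|\mathcal E|-\frac{D}{8dm}. \tag{9}
$$

Now $K\,\mathbb E|\mathcal E|=\mathbb E\sum_k\ell_{t_k}(x_{i_k})$ and $D/(8dm)\le n+(D-4dmn)^+$. Combining (7)–(9) proves (6). ∎

Let $\mathbf x$ be any random array of headers. We say that a check $(u,v)$ *holds within* $\epsilon$ if some random signed permutation $\Pi$ of the $N$ entries satisfies

$$
I(\Pi;\mathbf x)\le\epsilon N,\qquad\mathbb E\,d_H(\mathbf u,\Pi\mathbf v)\le\epsilon N.
$$

Choose each position independently with probability $\tau$. Let $\mathbf G_{\tau,\theta}$ consist of the outputs $G$ for this check at the chosen positions. Let $\Lambda$ be sampling randomness that includes the chosen positions and the erasure patterns, and that is independent of $\mathbf x$ and of the sign flips. For any side information $F$, define the *defect*

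$$
\Delta(\tau,\theta)=\frac1N\sum_{j=1}^NH(v_j|\mathbf G_{\tau,\theta},F,\Lambda)-1+\kappa\theta\tau.
$$

Each unerased entry of $G$ carries at most $\kappa$ bits. By subadditivity of entropy,

$$
\Delta(\tau,\theta)\ge-\frac{N-H(\mathbf v)+H(F|\Lambda)}{N}. \tag{10}
$$

The following lemma describes the arrays whose defect is nearly zero.

**Lemma 3.** *For all $s,\epsilon\in(0,1)$ there is $\delta=\delta(s,\epsilon)>0$, independent of $m$ and $n$, with the following property. Let $\tau\in[s/2,s]$ and $H(\mathbf v)\ge(1-\delta)N$. Suppose that, for each $\theta\in\{1/2,1\}$, some $F$ satisfies $H(F|\Lambda)\le\delta N$ and $\Delta(\tau,\theta)\le\delta$. Then the check holds within $\epsilon$.*

**Proof:** The proof is given in the Appendix. ∎

Write $\bar\rho=\frac1n\sum_i\mathbb E\rho(x_i)$.

**Lemma 4.** *There is a nondecreasing function $\psi$, depending only on the subgroup test, with $\psi(\epsilon)\to0$ as $\epsilon\to0$ and the following property. Suppose that $H(\mathbf x^0)\ge(d-\epsilon)N$ and that all copy checks hold within $\epsilon$. Then $H(\mathbf v_l)\ge(1-\psi(\epsilon))N$ for all $l$. If the majority checks also hold within $\epsilon$, then $\bar\rho\ge r-\psi(\epsilon)$.*

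**Proof:** Write $\approx$ for agreement outside $O(\sqrt\epsilon)N$ indices in expectation. Take the available signed permutations to be conditionally independent given $\mathbf x$, and call their collection $\boldsymbol\Pi$. Then

$$
H(\mathbf x^0|\boldsymbol\Pi)\ge dN-(L+1)\epsilon N.
$$

Marton's inequality [24] states that a $k$-bit vector of entropy $k-D$ can be coupled to a uniform vector at expected Hamming distance at most $\sqrt{kD\ln2/2}$. Apply it for each value of $\boldsymbol\Pi$. This gives uniform *ideal sources* that are independent of $\boldsymbol\Pi$ and are $\approx\mathbf x^0$.

Define the other ideal ports by applying the signed permutations of the copy checks to the ideal sources. Every port is $\approx$ its ideal version. The ideal version of each $\mathbf v_l$ is exactly uniform, so Fano's inequality proves the first claim.

In the ideal array, the head of each link is a signed permutation of its tail. For $(x^1,x^3)$, this is the permutation of $(x^0,x^3)$ composed with the inverse of that of $(x^0,x^1)$.

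Consider a majority check, with independent uniform ideal tails $\mathbf y^1,\mathbf y^2,\mathbf y^3$. For fixed $\boldsymbol\Pi$, at each index it compares

$$
\operatorname{Maj}(\pm y^1_{i_1},\pm y^2_{i_2},\pm y^3_{i_3})\quad\text{with}\quad\pm\operatorname{Maj}(y^1_i,y^2_i,y^3_i).
$$

Their linear Fourier coefficients show that these functions are equal only if all four indices agree and all four signs agree. Otherwise they differ with probability at least $2^{-6}$. Hence the three links have signed permutations that are $\approx$ one another. Every gadget occurs in three copies, so the same follows for any two links with the same name.

Choose one link for each name. Use the name for its unsigned permutation, mapping tail indices to head indices. Each gadget gives $\mathsf B_g\mathsf A_w\approx\mathsf C_{gw}$, and consequently

$$
\mathsf B_g\mathsf A_w\approx\mathsf B_e\mathsf A_{gw},\qquad\mathsf B_g\mathsf A_e\approx\mathsf B_e\mathsf A_g.
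$$

Thus $\pi_w=\mathsf A_e^{-1}\mathsf A_w$ satisfies $\pi_{gw}\approx\pi_g\pi_w$. Let $\hat\pi$ be the action defined by the permutations $\pi_g$ of the generators. The case $w=g^{-1}$, followed by induction on word length, gives $\pi_w\approx\hat\pi_w$ for all $w\in\mathcal W$.

Finally, consider an index $j$ at which all links with a common name agree, including their signs. In (2), these signs cancel between $k=1$ and $k=2$. The ideal value of $f_{w,j}$ is therefore $1$ if $\pi_w$ fixes $\mathsf A_e^{-1}(j)$, and is a uniform sign otherwise. These values are independent over $w$. By multilinearity, the mean of $\tilde\varrho$ at $j$ is the value of $\varrho$ on this fixed-point pattern. Hence

$$
\bar\rho\ge\mathbb E\operatorname{rej}(\hat\pi)-O(\sqrt\epsilon)\ge r-O(\sqrt\epsilon).\qquad∎
$$

### C. Proof

**Achievability.** We show that all admissible parameters satisfy

$$
C(\alpha)\ge C^*-\alpha\eta_0r-4. \tag{11}
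$$

Choose actions $\pi$ on $[1:n]$ with $\operatorname{rej}(\pi)\to r$. They are obtained from disjoint copies of nearly optimal actions, padded with fixed points.

For each $c\in[1:m]$, draw independent uniform permutations $\lambda_0,\lambda_1,\lambda_2$ of $[1:n]$, shared by all gadgets. Fill the sources with independent uniform signs. In gadget $(g,w,k)$, for each $y\in[1:n]$, copy entry $c$ of the source at position $\lambda_0(y)$ into entry $c$ of

$$
x^1\text{ at position }\lambda_1(\pi_wy),\qquad x^2\text{ at position }\lambda_1(y),\qquad x^3\text{ at position }\lambda_2(\pi_{gw}y).
$$

Links with the same name now use the same permutation. For each check, entry $c$ of $u$ at position $j$ equals entry $c$ of $v$ at a position $\varphi_c(j)$. Here $\varphi_1,\dots,\varphi_m$ are independent uniform permutations.

Apply Hoeffding's bound for sampling without replacement [25], together with a union bound. For large $n$, we can fix the permutations $\lambda$ so that, for all checks and all $S,T\subseteq[1:n]$,

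$$
\Big|\#\{(j,c):j\in S,\ \varphi_c(j)\in T\}-\frac{m|S||T|}{n}\Big|\le2\sqrt m\,n, \tag{12}
$$

and $\sum_{i\in T}\mathbb E\rho(x_i)\le|T|\operatorname{rej}(\pi)+2n/\sqrt m$. Indeed, each inequality fails with probability at most $2\exp(-8n)$.

Let $p_n$ be the resulting law of the headers, with independent uniform payloads. Draw the tap noise $\xi$ in advance for every position, check, and $\theta$. Outside an event of exponentially small probability, the following hold for all $S,T$, all checks, and both values of $\theta$:

$$
\sum_{(j,c):\,j\in S,\ \varphi_c(j)\in T}\log\Big(1+\frac{\xi_{j,c}}2\Big)\ge\frac{\kappa\theta m|S||T|}{n}-6\sqrt m\,n, \tag{13}
$$

$$
\sum_{i\in T}\rho(x_i)\le|T|\operatorname{rej}(\pi)+\big(2+8\rho_{\max}\sqrt{|\mathcal W|}\big)\frac n{\sqrt m}. \tag{14}
$$

For (13), use (12) and Hoeffding's inequality: the terms are independent, lie in $[-1,1]$, and have mean $\kappa\theta$. For (14), use McDiarmid's inequality [26]: each of $2|\mathcal W|N$ source bits changes the sum by at most $4\rho_{\max}/m$.

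We define a reference rule for a probe $(l,\theta,q)$ at position $i$ as follows.

- The erasure pattern of $A$ has its true law.
- A shown entry $c$ takes the value $v$ with probability $(1+vG_{j,c}/2)/2$, where $j=\varphi_c^{-1}(i)$. We set $G_{j,c}=0$ unless $j$ was probed earlier with check $l$.
- The output $G$ has law $q(\cdot|A)$.
- The payload is erased with probability $1/2$ and is uniform otherwise. This also applies to the null tap.

Put

$$
\gamma_i=\frac1m\sum_c\log\big(1+v_{i,c}\,G_{\varphi_c^{-1}(i),c}/2\big).
$$

Given $\mathbf X$ and the past, the probe adds to $\log(V/Q)$ a bounded term whose mean is at most

$$
\theta\eta_l(1-\gamma_i)+D_t(x_i)+1+\ell_t(x_i)\le\ell_0+3+\eta_0\rho(x_i)+\theta\eta_l(\kappa s_l-\gamma_i). \tag{15}
$$

The bet has cancelled. For the null tap, the last term on the right is absent.

Fix $l$. Let $\theta_i$ be the value used at position $i$, and let $\Theta=\sum\theta_i$ over the probes with check $l$. Split these probes, in order, into $J=\lceil m^{1/4}\rceil$ blocks of at most $\lceil n/J\rceil$ probes each.

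Apply (13) with $T$ in one block and $S$ in the earlier blocks, separately for the four pairs of values of $\theta$. Within a block, use (12) and the fact that each logarithm is at least $-1$. This gives

$$
\sum_i\theta_i\gamma_i\ge\frac{\kappa\Theta^2}{2n}-2\Big\lceil\frac nJ\Big\rceil-\frac{26Jn}{\sqrt m}\ge\frac{\kappa\Theta^2}{2n}-54\,nm^{-1/4}-2. \tag{16}
$$

Since (12)–(14) hold for all sets, they apply to adaptively chosen sets as well. Also, $s_l\Theta-\Theta^2/(2n)\le ns_l^2/2$.

Sum (15) over the probes, use (3), (14), and (16), and apply Azuma's inequality. For every $\epsilon>0$, the hypothesis of Lemma 1 holds with

$$
E=\alpha\ell_0+\alpha\eta_0r+\frac\kappa2\sum_{l=1}^L\eta_ls_l^2+4+\epsilon.
$$

The receiver recovers all headers from the sources and then unmasks the payloads. The law $p_n$ is uniform on $2^{n(K+dm)}$ words. If $R+E+\epsilon<K+dm$, a codeword coincides with another with exponentially small probability. Expurgating messages makes the maximal error vanish. Lemma 1 now proves (11).

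**Converse.** Fix a code, and let $\mathbf x$ be its random array of headers. For $\theta\in\{1/2,1\}$, put $\tau_l=(s_1+\dots+s_l)/\theta$ and $\tau_0=0$.

The wiretapper gives each position an independent uniform *stamp* in $[0,1]$. She probes the $\mu$ positions with the smallest stamps, in order. She uses check $l$ with parameter $\theta$ when the stamp lies in $(\tau_{l-1},\tau_l]$, and uses the null tap after $\tau_L$. Since $\tau_L\le\alpha/2$, her budget suffices for all checks except with exponentially small probability. This exception changes the sums below by $o(n)$.

At each probe, she computes the conditional law $p$ of $G$ given $A$ and the past of $\mathbf O$. She bets $q\ge p/2$, so that

$$
\mathbb E\,D_t(x_i)\le I(\mathbf x;G|A,\text{past})+1. \tag{17}
$$

Draw the erasure patterns of all positions in advance, and include them with the stamps in $\Lambda$. Let $F_l$ consist of the headers with stamps at most $\tau_{l-1}$, together with the entries of $\mathbf v_l$ selected by the patterns for $A$ at all positions. Then

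$$
H(F_l|\Lambda)\le N\Big(8d\sum_{k<l}s_k+\frac{\eta_l}m\Big). \tag{18}
$$

Let $\mathbf G_{\tau,\theta}$ use the positions with stamps in $(\tau_{l-1},\tau_{l-1}+\tau]$. Write $\Delta_l(\tau,\theta)$ for the defect with side information $F_l$.

Suppose that position $i$ has stamp $\tau_{l-1}+\tau$. The information in its output $A$ is at least the sum of the entropies of the shown entries, each conditioned on the past and on the other shown entries. It follows that

$$
I(\mathbf x;A|\text{past})\ge\frac{\theta\eta_l}m\sum_cH(v_{l,i,c}|\mathbf G_{\tau,\theta},F_l,\Lambda). \tag{19}
$$

On the right, the stamp of $i$ and the erasure status of entry $(i,c)$ are drawn afresh. This, and replacing the outputs of earlier checks by their headers, can only increase the conditioning information.

Integrate (19) over the stamp and sum over positions. Using (4), (17), and $\theta\int_0^{s_l/\theta}(s_l-\theta\tau)\,d\tau=s_l^2/2$, we obtain

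$$
\begin{aligned}
I(\mathbf x;\mathbf O)+\mathbb E\sum_k\ell_{t_k}(x_{i_k})\ge{}&\mu(\ell_0-1+\eta_0\bar\rho)\\
&+n\sum_{l=1}^L\eta_l\Big[\frac{\kappa s_l^2}2+\theta\int_0^{s_l/\theta}\Delta_l(\tau,\theta)\,d\tau\Big]-o(n).
\end{aligned}
$$

Define

$$
\bar\Delta_l=\frac12\sum_{\theta\in\{1/2,1\}}\theta\int_0^{s_l/\theta}\Delta_l(\tau,\theta)\,d\tau.
$$

Note that $\bar\Delta_l\ge-1$. Apply Fano's inequality and Lemma 2, and average over the two strategies. Every sequence of reliable, weakly secret codes satisfies

$$
R\le C^*+3-\mathcal L(\mathbf x)+o(1),\qquad
\mathcal L(\mathbf x)=\frac{dN-H(\mathbf x^0)}n+\sum_{l=1}^L\eta_l\bar\Delta_l+\alpha\eta_0\bar\rho. \tag{20}
$$

**Choice of parameters.** Fix $\epsilon\in(0,1)$. We choose positive rationals for $l=L,L-1,\dots,1$, in that order.

First choose $\epsilon_l<1$ with $\psi(\epsilon_l)\le\epsilon/2$, and choose $s_l\le\alpha/(4L)$. Make them small enough that, for every $k>l$,

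$$
\epsilon_l\le\epsilon_k,\qquad s_l\le s_k,\qquad\psi(\epsilon_l)+8dLs_l\le\beta_k/2. \tag{21}
$$

Then choose

$$
\delta_l\le\frac{s_l\,\delta(s_l,\epsilon_l)}{16},\qquad
\omega_l=\frac{2+\rho_{\max}+\sum_{k>l}\omega_k}{\delta_l},\qquad
\beta_l\le\min\Big\{\delta_l,\frac\epsilon{2L\omega_l}\Big\}.
$$

Take any positive rational $\eta_0$ and set $\eta_l=\alpha\eta_0\omega_l$. We claim that, for all sufficiently large $m$, every $n$ and every random array satisfy

$$
\mathcal L(\mathbf x)\ge\alpha\eta_0(r-\epsilon). \tag{22}
$$

Suppose that (22) fails. Then

$$
\sum_{l=1}^L\omega_l\bar\Delta_l+\bar\rho<r-\epsilon, \tag{23}
$$

and $dN-H(\mathbf x^0)=O(N/m)$, with a constant independent of $m$ and $n$. For large $m$, this entropy deficit is at most $\epsilon_1N$ and at most $\beta_kN/4$ for all $k$. Moreover, $\eta_k/m\le\beta_k/4$.

We prove by induction that check $l$ holds within $\epsilon_l$. Assume this for the earlier checks. For $k\le l$ and both values of $\theta$, we have

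$$
N-H(\mathbf v_k)+H(F_k|\Lambda)\le\beta_kN. \tag{24}
$$

For a copy check, this follows from (18), (21), and the bound on the source deficit. For a majority check, we also use the first part of Lemma 4.

By (10), $\bar\Delta_k\ge-\beta_k$ for $k\le l$. Hence (23) gives

$$
\omega_l\bar\Delta_l\le2+\rho_{\max}+\sum_{k>l}\omega_k,
$$

that is, $\bar\Delta_l\le\delta_l$. The functions $\Delta_l(\tau,\theta)+\delta_l$ are nonnegative, so

$$
\frac14\int_{s_l/2}^{s_l}\sum_\theta\big(\Delta_l(\tau,\theta)+\delta_l\big)\,d\tau\le2\delta_l.
$$

For some $\tau\in[s_l/2,s_l]$, both defects are therefore at most $16\delta_l/s_l$. Lemma 3 and (24) complete the induction.

All checks now hold within $\epsilon_L$, so Lemma 4 gives $\bar\rho\ge r-\epsilon/2$. Also, $\sum_l\omega_l\bar\Delta_l\ge-\sum_l\omega_l\beta_l\ge-\epsilon/2$. This contradicts (23) and proves (22). For these parameters, which are admissible when $m$ is large,

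$$
C(\alpha)\le C^*-\alpha\eta_0(r-\epsilon)+3. \tag{25}
$$

**The reduction.** Suppose that an algorithm approximates $C(\alpha)$ within $c_0$. We may take $c_0$ to be an integer. Given a subgroup test, enumerate all admissible parameters. For each choice, compute the estimate $\hat C$ of the capacity and a rational $\hat C^*$ within one of $C^*$. By (11),

$$
\frac{\hat C^*-\hat C-c_0-5}{\alpha\eta_0}\le r.
$$

For the parameters in (25), the left side is at least $r-\epsilon-(2c_0+9)/(\alpha\eta_0)$. Since $\epsilon$ and $\eta_0$ are arbitrary, these lower bounds have supremum $r$.

Enumerating finite actions gives upper bounds with infimum $r$. Running both enumerations until their best bounds are close approximates $r$ to any prescribed accuracy. This contradicts the Fact and proves Theorem 1. ∎

## V. Proof for Theorem 2

For the lower bound, prefix the channel with $p_{X|U}$ and let $\mathbf U$ be i.i.d. Use the marginal law of $Z_t$ as the reference rule for tap $t$. An unprobed symbol is independent of the past record. Each probe therefore adds to $\log(V/Q)$ a bounded term with conditional mean at most $\max_tI(U;Z_t)$.

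By Azuma's inequality, Lemma 1 applies with any $E>\alpha\max_tI(U;Z_t)$. The receiver can decode the codeword whenever the total codebook rate is below $I(U;Y)$. Hence $C(\alpha)\ge\underline R$.

For the upper bound, let the wiretapper probe each position independently with probability $\alpha$, using a tap drawn from $\nu$. She exceeds her budget by $O(\sqrt n)$ probes on average, and these add $o(n)$ to the leakage. Any achievable rate is thus a weak secrecy rate for a memoryless wiretap channel. The converse of [6] gives $C(\alpha)\le\overline R$.

With one tap, the two expressions are identical. If $Y=X$, then $U=X$ is optimal in $\overline R$, because $I(X;Z_t|U)\le H(X|U)$. The objective becomes

$$
(1-\alpha)H(X)+\alpha\sum_t\nu(t)H(X|Z_t).
$$

It is concave in $p_X$ and linear in $\nu$. The minimax theorem gives $\overline R\le\underline R$. ∎

## VI. Conclusion

The wiretap channel II keeps a single-letter secrecy capacity against an adaptive wiretapper when the main channel is noiseless, or when she has only one tap. With a noisy main channel and a choice of taps, its capacity cannot be approximated to within any constant by an algorithm. A general capacity formula for more capable wiretappers must therefore restrict the main channel, the taps, or the way in which they are chosen. Two natural restrictions are not settled here: noiseless taps with a noisy main channel, and a wiretapper who must probe in time order.

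## Appendix: Proof of Lemma 3

All entropies below are conditioned on the sampling and erasure patterns, and constants in $O(\cdot)$ are absolute.

Let $S$ be the set of entries in the chosen positions, so that $\mathbb E|S|=\tau N$. Let $\tilde u_j$ be $u_j$ flipped independently with probability $1/4$. Then $\mathbf G_\theta=\mathbf G_{\tau,\theta}$ shows each $\tilde u_j$, $j\in S$, with probability $\theta$. Let $\mathbf v_\sigma$ show each entry of $\mathbf v$ independently with probability $\sigma$.

For a finite random vector $\mathbf y$ and a variable $W$, both independent of the sampling, differentiation in the sampling probability gives

$$
\begin{aligned}
\partial_\sigma H(\mathbf y_\sigma|W)&=\sum_iH(y_i|\mathbf y_{\sigma\setminus i},W),\\
\partial_\sigma^2H(\mathbf y_\sigma|W)&=-\sum_{i\ne i'}I(y_i;y_{i'}|\mathbf y_{\sigma\setminus\{i,i'\}},W).
\end{aligned} \tag{26}
$$

The subscripts indicate entries removed from the sample. In particular, $H(\mathbf y_\sigma|W)$ is concave in $\sigma$ and is at least $\sigma H(\mathbf y|W)$.

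*Step 1: The mutual information is nearly bilinear.* Put $\Psi(\sigma,\theta)=I(\mathbf v_\sigma;\mathbf G_\theta)$. Since $H(\mathbf v|\mathbf G_\theta)\ge(1-\delta-\kappa\theta\tau)N$, concavity gives

$$
\Psi(\sigma,\theta)\le(\kappa\tau\sigma\theta+\delta)N.
$$

For $\theta\in\{1/2,1\}$, use $H(\mathbf v_\sigma)\ge(\sigma-\delta)N$, subadditivity, and the hypotheses on $\Delta$ and $F$. They give

$$
\Psi(\sigma,\theta)\ge(\kappa\tau\sigma\theta-3\delta)N.
$$

Taking $\sigma=\theta=1$ shows that $H(\mathbf G_1)\ge(\tau-3\delta)N$. Hence $H(\mathbf G_\theta)=\theta\tau N+O(\delta N)$ for all $\theta$.

The concave function $f(\theta)=H(\mathbf G_\theta|\mathbf v_\sigma)$ thus equals $\theta\tau(1-\kappa\sigma)N+O(\delta N)$ at $\theta=1/2$ and at $\theta=1$. For $\theta\le1/2$, it satisfies

$$
f(\theta)\le(2-2\theta)f(1/2)-(1-2\theta)f(1).
$$

Together with the upper bound on $\Psi$, this proves

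$$
\Psi(\sigma,\theta)=\kappa\tau\sigma\theta N+O(\delta N),\qquad0\le\sigma\le1,\quad0\le\theta\le\tfrac12. \tag{27}
$$

The same estimate then holds for

$$
g_1=\sigma N-H(\mathbf v_\sigma|\mathbf G_\theta)\quad\text{and}\quad g_2=\theta\tau N-H(\mathbf G_\theta|\mathbf v_\sigma).
$$

*Step 2: Conditioning on a small sample.* Let $\zeta\le10^{-4}$ and $\delta\le\zeta^2$. The function $g_1$ is convex in $\sigma$, and $g_2$ is convex and nondecreasing in $\theta$. Compare their derivatives with chords of length $\zeta$. For $\sigma\in[\zeta,2\zeta]$ and $\theta\in[0,\zeta]$, we get

$$
\partial_\sigma g_1=\kappa\tau\theta N+O(\delta N/\zeta),\qquad0\le\partial_\theta g_2\le O(\zeta N). \tag{28}
$$

Choose $(\sigma,\theta)$ uniformly in this rectangle. Let $\Xi$ consist of this pair, the patterns, $\mathbf v_\sigma$, and $\mathbf G_\theta$. Then $I(\Xi;\mathbf x)\le3\zeta N$.

Let $\mathcal I$ index the unshown entries of $\mathbf v$, and let $\mathcal J\subseteq S$ index the unshown entries of $\mathbf u$. Given $\Xi$, let $\Sigma_v$ and $\Sigma_u$ be their covariance matrices. Let $E_v$ be the off-diagonal part of $\Sigma_v$, and put $c_{ij}=\operatorname{Cov}(v_i,u_j|\Xi)$.

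For two signs, Pinsker's inequality bounds the squared covariance by $2\ln2$ times the mutual information. Passing from $u_j,u_{j'}$ to $\tilde u_j,\tilde u_{j'}$ divides their covariance by four. Integrating the second derivatives in (26) and using (28) therefore gives

$$
\mathbb E\|E_v\|_F^2=O(\delta N/\zeta^2),\qquad\mathbb E\|\Sigma_u\|_F^2=O(N), \tag{29}
$$

where $\|\cdot\|_F$ is the Frobenius norm.

Call an index in $\mathcal I$ or $\mathcal J$ *biased* if the conditional mean of its entry exceeds $\zeta^{1/4}$ in absolute value. By the first derivatives in (26) and (28), the expected sum of the squared conditional means is $O(\zeta N)$. The expected number of biased indices is thus $O(\sqrt\zeta N)$.

Fix a small $\gamma>0$, and let $\tilde v_i$ be $v_i$ flipped independently with probability $\gamma$. Define

$$
\phi(\sigma,\theta)=\sum_i\big[1-H(\tilde v_i|\mathbf v_{\sigma\setminus i},\mathbf G_\theta)\big].
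$$

Chebyshev's sum inequality, applied to (1), gives $\iota(zz')\ge\iota(z)\iota(z')$. Consequently,

$$
(1-h(\gamma))\,\partial_\sigma g_1\le\phi\le\partial_\sigma g_1.
$$

For fixed $(\sigma,\theta)$, the expected sum of the conditional informations $I(\tilde v_i;\tilde u_j)$ over $\mathcal I\times\mathcal J$ equals $(1-\sigma)(1-\theta)\,\partial_\theta\phi$. Integrating in $\theta$ and using (28), we obtain

$$
\mathbb E\sum_{\mathcal I\times\mathcal J}I_\Xi(\tilde v_i;\tilde u_j)\ge\big[\kappa\tau-O\big(h(\gamma)+\zeta+\delta/\zeta^2\big)\big]N. \tag{30}
$$

Here $I_\Xi$ denotes mutual information under the conditional law given $\Xi$.

*Step 3: Most of the information comes from nearly equal pairs.* Take $\mathcal I'\subseteq\mathcal I$ and $\mathcal J'\subseteq\mathcal J$, with covariance submatrices $\Sigma_v'$ and $\Sigma_u'$. Their joint covariance matrix is positive semidefinite. The cross-covariance is therefore $(\Sigma_v')^{1/2}W(\Sigma_u')^{1/2}$ for a matrix $W$ of operator norm at most one.

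Its squared Frobenius norm is $\operatorname{tr}(\Sigma_v'W\Sigma_u'W^{\mathsf T})$. Splitting $\Sigma_v'$ into its diagonal and off-diagonal parts gives

$$
\sum_{\mathcal I'\times\mathcal J'}c_{ij}^2\le\min\Big\{|\mathcal J'|,\ \sqrt{|\mathcal I'|}\,\|\Sigma_u\|_F\Big\}+\|E_v\|_F\|\Sigma_u\|_F. \tag{31}
$$

Put

$$
\epsilon_0=h(\gamma)+\frac{\zeta^{1/4}+\sqrt\delta/\zeta}{\gamma}.
$$

By (29) and (31),

$$
\mathbb E\sum_{\mathcal I\times\mathcal J}c_{ij}^2\le(\tau+O(\epsilon_0))N. \tag{32}
$$

The same two bounds show that pairs with a biased index contribute $O(\zeta^{1/4}+\sqrt\delta/\zeta)N$ to this sum.

The conditional variances of $\tilde v_i$ and $\tilde u_j$ are at least $4\gamma(1-\gamma)$ and $3/4$. Bounding relative entropy by the $\chi^2$ divergence gives $I_\Xi(\tilde v_i;\tilde u_j)=O(c_{ij}^2/\gamma)$. Pairs with a biased index therefore contribute $O(\epsilon_0N)$ to (30).

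For every other pair,

$$
I_\Xi(\tilde v_i;\tilde u_j)\le I_\Xi(v_i;\tilde u_j)\le\iota(c_{ij}/2)+O(\zeta^{1/4})\,c_{ij}^2. \tag{33}
$$

To verify this, consider signs with means $a,a'$ and covariance $z$. Their four joint probabilities are

$$
\frac{1+ay+a'y'+(aa'+z)yy'}{4},\qquad y,y'\in\{\pm1\}.
$$

These are at least $1/16$ when $|a|,|a'|\le\zeta^{1/4}$ and $|z|\le1/2$. The mutual information and its first derivative in $z$ vanish at $z=0$. Its second derivative in $z$ is uniformly Lipschitz in $(a,a')$. At $a=a'=0$ the mutual information is $\iota(z)$, which proves (33).

By (1),

$$
\iota(c/2)\le\kappa c^2-\kappa'c^2(1-c^2),\qquad\kappa'=\kappa-a_1/4>0.
$$

Combining this with (30), (32), and (33) yields

$$
\mathbb E\sum c_{ij}^2\ge(\tau-O(\epsilon_0))N,\qquad\mathbb E\sum c_{ij}^2(1-c_{ij}^2)=O(\epsilon_0N).
$$

Thus pairs with $c_{ij}^2\ge1-\sqrt{\epsilon_0}$ contribute at least $(\tau-O(\sqrt{\epsilon_0}))N$ to the first sum. Let $\mathcal J'$ be the set of indices $j$ that occur in such a pair. By (31),

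$$
\mathbb E|\mathcal J'|\ge(\tau-O(\sqrt{\epsilon_0}))N.
$$

For such a pair, with means $a,a'$, Cauchy–Schwarz gives $|c_{ij}|\le1-|aa'|$. Hence $u_j\ne\operatorname{sgn}(c_{ij})\,v_i$ with conditional probability at most $\sqrt{\epsilon_0}$.

We conclude that $\Xi$ determines an assignment of a signed entry of $\mathbf v$ to each $u_j$, $j\in S$, with $O(\sqrt{\epsilon_0})N$ errors in expectation.

*Step 4: From the sample to a permutation.* Repeat the construction $k$ times, independently given $\mathbf x$. For each $j$, use the first repetition whose set $S$ contains $j$, and assign uncovered indices arbitrarily. This defines a random signed map $\Phi$ with

$$
I(\Phi;\mathbf x)\le3k\zeta N,\qquad\mathbb E\,d_H(\mathbf u,\Phi\mathbf v)\le\big[(1-s/2)^k+O(k\sqrt{\epsilon_0})\big]N.
$$

Given $\epsilon'\in(0,1/2)$, choose $k$, then $\gamma$, then $\zeta$, and then $\delta$, so that both bounds are at most $\epsilon'N$.

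Let $N_0$ be the number of entries of $\mathbf v$ that $\Phi$ does not use. There are at least $N_0/2$ disjoint pairs of indices whose two members are assigned the same entry of $\mathbf v$.

Draw a fresh sample $S$ and fresh noise. Let $\mathbf G^*$ be the version of $\mathbf G_1$ obtained from $\Phi\mathbf v$ with the same noise. Each of these pairs lies in $S$ with probability at least $\tau^2$. Given $\Phi$, its two outputs have a product of mean $\pm1/4$, so their joint entropy is at most $2-\iota(1/4)$. Consequently,

$$
\begin{aligned}
(\tau-3\delta)N\le H(\mathbf G_1)&\le I(\Phi;\mathbf x)+H(\mathbf G^*|\Phi)+H(\mathbf G_1|\mathbf G^*)\\
&\le\big(\epsilon'+\tau+h(\epsilon')\big)N-\tfrac12\tau^2\iota(1/4)\,\mathbb EN_0.
\end{aligned}
$$

Therefore $\mathbb EN_0=O\big((\delta+\epsilon'+h(\epsilon'))N/s^2\big)$.

Changing $N_0$ assignments turns $\Phi$ into a signed permutation $\Pi$, which is a function of $\Phi$. For sufficiently small $\epsilon'$ and $\delta$, depending only on $s$ and $\epsilon$, the check holds within $\epsilon$. ∎
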